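\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lm]{Definition}
\newtheorem{ex}[lm]{Example}
\newtheorem{rmk}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ti}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
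\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of Universality for\\ Dynamically Defined Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adhikari and Lemm that matrices generated by an orbit of the doubling map have GUE bulk statistics, at fixed energy and with a polynomial rate. The theorem has exceptions, and we determine exactly for which evaluation functions it holds.
\end{abstract}

\maketitle

\section{Introduction}

The local eigenvalue statistics of a large random matrix are expected to depend only on its symmetry class. For Wigner matrices this is the Wigner--Dyson--Mehta conjecture, now a theorem \cite{EY}, and much later work has asked how much dependence between the entries the conclusion can tolerate \cite{Che,EKS}. Dynamical systems provide an extreme test. One fills a matrix with the values $f(Tx),f(T^2x),\ldots$ of a function along a single orbit, so that all the randomness lies in the starting point $x$. Adhikari, Lemm and Yau \cite{ALY} found the global law of such matrices for the skew-shift. For the doubling map $Tx=2x \bmod 1$, Adhikari and Lemm \cite{AL} obtained GUE statistics in the bulk.

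The proof in \cite{AL} resamples the binary digits of $x$ and then extends Che's theory \cite{Che} from a finite to a logarithmic range of dependence. It requires a matrix self-consistent equation, the removal of many rows and columns at once, and an entrywise local law on all scales. The proof given here needs none of these. It removes one row at a time, and it rests on the following \textit{main observation}.

\medskip
\textit{The local statistics do not change if a little white noise is taken out of every row and put back as a GUE matrix.}
\medskip

This follows from one integration by parts. The theorem of Landon, Sosoe and Yau \cite{LSY} on Dyson Brownian motion, which is also the last step in \cite{AL}, then finishes the proof. It is the only universality theorem we use, and we use no result of \cite{AL}.

As printed in \cite{AL}, the theorem is false in two situations.\footnote{All comments on \cite{AL} refer to the arXiv version of January 2022.} It fails at energy zero, where the spectrum has a mirror symmetry. It also fails for a class of evaluation functions that we call of real type. This class contains the example $\cos(2\pi x)$ of \cite{AL}, whose statistics are GOE. We prove the theorem in all other cases, and we prove that both exceptions are necessary.

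Several ideas come from earlier work. Cutting off the binary digits is a variant of the resampling in \cite{AL}, and the integration by parts in Lemma \ref{lm:stein} is a standard form of Stein's lemma, used in \cite{AL,Che}. The derivation of a self-consistent equation from the concentration of quadratic forms goes back to Bai and Zhou \cite{BZ}. Optimal local laws under this hypothesis were recently proved in \cite{FMPW,MM}, and \cite{MM} also differentiates along a flow one row at a time. We need much weaker bounds and prove them directly. Continuity of the local statistics along a matrix flow is due to Bourgade and Yau \cite{BY}. For flows that change the covariance it was developed by Xu, Yang, Yau and Yin \cite{XYYY}, using quantum unique ergodicity. Controlling eigenvector overlaps by the expectation of a product of two resolvents, as in Lemma \ref{lm:overlap}, follows \cite{YY,GHW}. Finally, the cancellation behind our main observation is a microscopic loop equation. Bourgade and Huang \cite{BH} showed that such equations characterize the sine process. Their criterion gives no rate of convergence, which is part of the theorem here.

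The paper is organized as follows.
\begin{itemize}
\item In Section \ref{sec:model}, we define the model and state the main result.
\item In Section \ref{sec:rows}, we reduce it to a theorem on matrices with independent rows.
\item In Section \ref{sec:green}, we introduce the interpolation and prove the Green's function estimates.
\item In Section \ref{sec:compare}, we prove the main observation and deduce universality.
\item In Appendix \ref{app:sharp}, which the proof does not use, we treat the excluded cases.
\end{itemize}

\section{Model and main result}\label{sec:model}

\subsection{Dynamically defined matrices}
Let $\T=\R/\Z$, let $f:\T\to\C$, and let $x$ be uniformly distributed on $\T$. The matrices of \cite{AL} are
\begin{equation}\label{eq:X}
X_{ij}=\frac1{\sqrt N}f\big(T^{2N(i-1)+j}x\big)\quad(1\le i,j\le N),\qquad
H_X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
\end{equation}

\subsection{Admissible evaluation functions}
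Let $f$ be Lipschitz with mean zero. For $j\ge0$ put
\[
\phi(j)=\E\big[f(x)\overline{f(T^jx)}\big],\qquad \psi(j)=\E\big[f(x)f(T^jx)\big],
\]
and let $\phi(-j)=\overline{\phi(j)}$ and $\psi(-j)=\psi(j)$. Both sequences are $\cO(2^{-|j|})$, because $f$ is within $C2^{-j}$ of a function of the first $j$ binary digits of $x$. Their Fourier series $g$ and $h$ are therefore real analytic. If $c_n$ are the Fourier coefficients of $f$ and $F_n(\theta)=\sum_{j\ge0}c_{n2^j}e^{2\pi\ti j\theta}$, then multiplying out gives
\begin{equation}\label{eq:gh}
g(\theta):=\sum_{j\in\Z}\phi(j)e^{2\pi\ti j\theta}=\sum_{n\in\Z\text{ odd}}|F_n(\theta)|^2,\qquad
h(\theta):=\sum_{j\in\Z}\psi(j)e^{2\pi\ti j\theta}=\sum_{n\in\Z\text{ odd}}F_n(\theta)F_{-n}(-\theta).
\end{equation}
The function $h$ is even, and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
|h(\theta)|^2\le g(\theta)g(-\theta).
\end{equation}

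\begin{defn}[Admissible evaluation function]
A Lipschitz function $f$ with mean zero is \textit{admissible} if $\min g>0$. It is \textit{of real type} if $|h|\equiv g$, and \textit{of complex type} otherwise.
\end{defn}

\begin{ex}
If $c_n=0$ for all $n<0$, as for $f(x)=e^{2\pi\ti x}$, then $h=0$ and $f$ is of complex type. If $f$ is real-valued, then $h=g$ and $f$ is of real type.
\end{ex}

\subsection{The limiting density}
We write $\int$ for integration over $\theta\in\T$. For $\im z>0$, the Marchenko--Pastur equation
\begin{equation}\label{eq:MP}
m(z)=-\frac1z\int\frac1{1+g\,m(z)}
\end{equation}
has a unique solution with $\im m(z)>0$. It is the Stieltjes transform of a probability measure on $[0,\infty)$, and it extends continuously to $\R\setminus\{0\}$ \cite{SC}. The function $m_\infty(w)=w\,m(w^2)$ solves the equation $m_\infty=-\int(g\,m_\infty+w)^{-1}$ of \cite{AL}, and its density is
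\[
\rho_\infty(E)=\pi^{-1}|E|\im m(E^2),\qquad E\ne0.
\]

\subsection{Main result --- Universality}
Let $H$ be an $n\times n$ Hermitian matrix with eigenvalues $\lam_i$. For $O\in C_c^\infty(\R^k)$, $E\in\R$ and $\rho>0$, set
\[
\cN_O(H;E,\rho)=\sum_{i_1,\ldots,i_k\text{ distinct}}O\big(n\rho(\lam_{i_1}-E),\ldots,n\rho(\lam_{i_k}-E)\big).
\]
If $p^k$ is the $k$-point correlation function of $H$, understood as a measure, then $\E\cN_O$ equals $\rho^{-k}\int O(\bm\alpha)\,p^k(E+\bm\alpha/(n\rho))\,\dd^k\bm\alpha$ up to a factor $1+\cO(1/n)$. Let $\Gamma$ be an $N\times N$ GOE matrix ($\beta=1$) or GUE matrix ($\beta=2$), normalized by $N\E[\Gamma_{ab}\Gamma_{cd}]=\delta_{ad}\delta_{bc}+(2-\beta)\delta_{ac}\delta_{bd}$.

\begin{thm}[Main result --- Universality]\label{thm:main}
Let $f$ be admissible. Suppose that $f$ is of complex type and $\beta=2$, or that $f$ is real-valued and $\beta=1$. Let $E\neq0$ satisfy $\rho_\infty(E)>0$, and let $k\ge1$. Then there is $\kappa>0$ such that, for every $O\in C_c^\infty(\R^k)$,
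\begin{equation}\label{eq:main}
\E\,\cN_O\big(H_X;E,\rho_\infty(E)\big)=\E\,\cN_O\big(\Gamma;0,\tfrac1\pi\big)+\cO(N^{-\kappa}).
\end{equation}
\end{thm}

\begin{prop}[The excluded cases]\label{prop:sharp}
Let $f$ be admissible. In each of the following cases, there is a test function $O$ with $k\le2$ for which $\E\cN_O(H_X;E,\rho)$ does not converge to its GUE value:
\begin{enumerate}[label=(\roman*)]
\item $E=0$, with any $\rho>0$;
\item $f$ is of real type, for almost every $E$ with $\rho=\rho_\infty(E)>0$.
\end{enumerate}
\end{prop}

Thus GUE universality holds at all nonzero bulk energies if and only if $f$ is of complex type.

\begin{rmk}[Comparison with the statement in \cite{AL}]\leavevmode
\begin{enumerate}[label=(\roman*)]
\item We need $f$ to be Lipschitz rather than $C^4$.
\item In \cite{AL}, the sum defining $g$ runs over positive odd $n$ only, although $g$ is used as the Fourier series of $\phi$. Our $g$ is at least as large, so every function admissible there is admissible here. The density must be built from \eqref{eq:gh}, since its second moment has to be $\E|f|^2=\int g$.
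\item The factors $\rho^{-k}$ are omitted in \cite{AL}. They are needed whenever the two densities being compared differ.
\item For $\beta=2$, the Gaussian term in \eqref{eq:main} is the sine-kernel integral of $O$ up to $\cO(1/N)$. The same holds at every energy in $(-2,2)$, so the choice of reference energy is immaterial.
\end{enumerate}
\end{rmk}

\subsection{Proof strategy}
\begin{itemize}
\item After cutting off binary digits, the rows of $X$ are independent. We study $W=\sum_iy_iy_i^*$, where the $y_i$ are the rows, near $\lam=E^2$.
\item We lower the covariance of the rows by $s$ times the identity and add $\sqrt{2\lam s}\,\Gamma$. Unlike the flow in \cite{AL}, which keeps the zero blocks of $H_X$, this creates a full Gaussian component.
\item The two changes have effects of order $N$ on the local statistics, and these cancel up to $N^{7/8+\eps}$. Hence we can run the flow for a time $N^{-15/16}$, which is enough for \cite{LSY}.
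\item To bound the errors we need an averaged local law and a weak form of delocalization. If $f$ is not real and $h\ne0$, we also need that eigenvectors are almost orthogonal to the complex conjugates of eigenvectors. The type of $f$ enters only there.
\end{itemize}

We write $\av B=N^{-1}\Tr B$ and $|B|=(B^*B)^{1/2}$. The operator norm is $\|B\|$, the Hilbert--Schmidt norm is $\|B\|_\HS$, and $|v|$ is the Euclidean norm of a vector. Positive constants $c,C$ do not depend on $N$. An event has \textit{overwhelming probability} if its complement has probability $\cO(N^{-p})$ for every $p$. We write $U\prec V$ or $U=\cO_\prec(V)$ if, for every $\eps>0$, we have $|U|\le N^\eps V$ with overwhelming probability, uniformly in all deterministic parameters. All our random variables have moments bounded by powers of $N$, so we may take expectations in such estimates.

\section{Step I: Reduction to independent rows}\label{sec:rows}

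\subsection{Cutting off binary digits}
Let $\ell=\lceil(\log N)^2\rceil$. The binary digits of $x$ are independent, and $T$ shifts them. Let $f_\ell$ be the conditional expectation of $f$ given the first $\ell$ digits, and define $Y$ by \eqref{eq:X} with $f_\ell$ in place of $f$. Since $\|f-f_\ell\|_\infty\le C2^{-\ell}$, we have $\|X-Y\|\le N^{-2}$ for large $N$. Different rows of $Y$ involve disjoint sets of digits. They are therefore independent copies of $N^{-1/2}\xi^\top$, where $\xi_a=f_\ell(T^ax)$. We only use the following properties of $\xi$.

\begin{defn}[Local row]
A centered random vector $\xi\in\C^N$ with $|\xi_a|\le C$ is a \textit{local row} if
\begin{enumerate}[label=(\roman*)]
\item there are independent variables $d_n$ such that each $\xi_a$ is a function of the $d_n$ with $|n-a|\le\ell$;
\item the covariance $\Phi_0=\E\xi\xi^*$ has entries $(\Phi_0)_{ab}=\phi(b-a)+\cO(N^{-2})$.
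\end{enumerate}
We put $\Psi_0=\E\xi\xi^\top$ and $W=N^{-1}\sum_{i=1}^N\xi^{(i)}\xi^{(i)*}$, where the $\xi^{(i)}$ are independent copies of $\xi$.
\end{defn}

\begin{thm}[Universality for independent rows]\label{thm:aux}
Let $f$ be admissible and let $\xi$ be a local row. Let $\lam>0$ satisfy $\varrho:=\pi^{-1}\im m(\lam)>0$. Then $W$ has $\cO_\prec(1)$ eigenvalues within $C/N$ of $\lam$. Suppose in addition that one of the following holds:
\begin{itemize}
\item $\beta=1$ and $\xi$ is real;
\item $\beta=2$, $f$ is of complex type, and $(\Psi_0)_{ab}=\psi(b-a)+\cO(N^{-2})$.
\end{itemize}
Then $\E\cN_O(W;\lam,\varrho)=\E\cN_O(\Gamma;0,\frac1\pi)+\cO(N^{-\kappa})$ for every $O\in C_c^\infty(\R^k)$, where $\kappa=\kappa(k)>0$.
\end{thm}

\subsection{Proof of the main result assuming Theorem \ref{thm:aux}}
By reflection we may take $E>0$. Put $\lam=E^2$, so that $\varrho=\rho_\infty(E)/E$. The singular values of $X$ are within $N^{-2}$ of the numbers $\sqrt{\lam_i}$, where $\lam_i$ are the eigenvalues of $W=Y^\top\overline Y$. If $|\lam_i-\lam|\le C/N$, then
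\[
2N\rho_\infty(E)\big(\sqrt{\lam_i}-E\big)=N\varrho(\lam_i-\lam)+\cO(1/N).
\]
There are $\cO_\prec(1)$ such indices, so $\cN_O(H_X;E,\rho_\infty(E))=\cN_O(W;\lam,\varrho)+\cO_\prec(1/N)$. Theorem \ref{thm:main} follows. \qed

\subsection{Concentration}
Let $F$ be a function of independent variables, and let $F^{(n)}$ be its value after the $n$th variable is resampled. The increments of the Doob martingale of $F$ are conditional expectations of $F-F^{(n)}$. The inequalities of Burkholder \cite{Bur} and Minkowski therefore give
\begin{equation}\label{eq:burk}
\|F-\E F\|_{L^p}^2\le C_p\sum_n\|F-F^{(n)}\|_{L^p}^2,\qquad p\ge2.
\end{equation}

\begin{lm}[Concentration]\label{lm:conc}
For a local row $\xi$, a deterministic vector $v$ and a deterministic matrix $B$,
\[
v^*\xi\prec|v|,\qquad |B\xi|\prec\|B\|_\HS,\qquad
\xi^*B\xi-\Tr B\Phi_0\prec\|B\|_\HS,\qquad \xi^\top B\xi-\Tr B\Psi_0\prec\|B\|_\HS.
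\]
\end{lm}

\begin{proof}
Resampling $d_n$ gives a vector $\xi'$ which differs from $\xi$ only in the entries with $|a-n|\le\ell$, and by at most $C$. So \eqref{eq:burk} gives $\|v^*\xi\|_{L^p}\le C_p\ell|v|$. Applying this to the rows of $B$ gives the second bound. Next,
\[
\xi^*B\xi-\xi'^*B\xi'=(\xi-\xi')^*B\xi+\xi'^*B(\xi-\xi')
\]
has $L^p$ norm at most $C_p\ell\sum_{|a-n|\le\ell}(|B^*e_a|+|Be_a|)$. Hence \eqref{eq:burk} gives $\|\xi^*B\xi-\Tr B\Phi_0\|_{L^p}\le C_p\ell^2\|B\|_\HS$. The last form is treated in the same way, and Markov's inequality concludes.
\end{proof}

\section{Step II: Green's function estimates}\label{sec:green}

\subsection{The interpolation}
Admissibility gives $c\le\Phi_0\le C$, and then $\|\Psi_0\|\le C$ by the Cauchy--Schwarz inequality. Let $\Gamma$ be independent of the rows. For $0\le s\le t:=N^{-15/16}$ define
\begin{equation}\label{eq:flow}
L=(1-s\Phi_0^{-1})^{1/2},\qquad y_i=N^{-1/2}L\xi^{(i)},\qquad W_s=\sum_{i=1}^Ny_iy_i^*,\qquad H_s=W_s+\sqrt{2\lam s}\,\Gamma.
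\end{equation}
Then $H_0=W$, and
\[
\Phi:=N\E y_iy_i^*=\Phi_0-s,\qquad \Psi:=N\E y_iy_i^\top=L\Psi_0L^\top,\qquad \frac{\dd y_i}{\dd s}=-\frac12\Phi^{-1}y_i.
\]
With overwhelming probability $\|\sqrt{2\lam s}\,\Gamma\|\le N^{-1/3}$. In this section we condition on $\Gamma$. That is, we study $H=W_s+A$ for a deterministic Hermitian matrix $A$ with $\|A\|\le N^{-1/3}$. All estimates are uniform in $s$ and $A$.

Let $\eta=\im z>0$, $G=(H-z)^{-1}$ and $G_i=(H-y_iy_i^*-z)^{-1}$. The Sherman--Morrison formula reads
\begin{equation}\label{eq:SM}
G=G_i-\mu_iG_iy_iy_i^*G_i,\qquad y_i^*G=\mu_iy_i^*G_i,\qquad \mu_i:=\frac1{1+y_i^*G_iy_i}=1-y_i^*Gy_i.
\end{equation}
Since $|\mu_i|^{-1}\ge\im y_i^*G_iy_i=\eta|G_iy_i|^2$, it implies
\begin{equation}\label{eq:rank}
|\av{B(G-G_i)}|\le\frac{\|B\|}{N\eta}.
\end{equation}

\subsection{The self-consistent equation}
Choose $r\in(0,\lam)$ such that $\im m>0$ on the compact set $\cD=\{|\re z-\lam|\le r,\ 0\le\eta\le10\}$. On $\cD$ define
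\[
\mu=-zm,\qquad q_0=\mu^{-1}-1,\qquad M=(\mu\Phi+A-z)^{-1}.
\]
As $m$ is the Stieltjes transform of a measure on $[0,\infty)$, we have $\im\mu\le-c$. Hence $\|M\|\le C$ and $\im q_0\ge c$. Equation \eqref{eq:MP} says that $m=\int(\mu g-z)^{-1}$, and it implies $q_0=\cT(q_0)$, where
\[
\cT(q)=\int\frac{g}{g/(1+q)-z},\qquad \im q>0.
\]
With $\gamma_q=g/(g-z(1+q))$, a direct computation gives
\begin{equation}\label{eq:T}
\cT(q)-\cT(q_0)=(q-q_0)\int\gamma_q\gamma_{q_0},\qquad \im\cT(q)\ge\im q\int|\gamma_q|^2.
\end{equation}
In particular $\gamma:=\gamma_{q_0}$ satisfies
\begin{equation}\label{eq:gamma}
\gamma=\frac{\mu g}{\mu g-z}=\frac{gm}{1+gm},\qquad \im\gamma\ge c,\qquad \int|\gamma|^2\le1.
\end{equation}
It follows that $\cT'(q_0)=\int\gamma^2\neq1$. By the implicit function theorem, $m$ is analytic near $\lam$.

We will evaluate deterministic traces by the following \textit{symbol rule}. Since $\phi$ decays exponentially, $\Phi$ is within Hilbert--Schmidt distance $C$ of the circulant matrix with eigenvalues $g(j/N)$. For $\beta=2$ the same holds for $\Psi$ and $h$. Consider a fixed product of these matrices, of resolvents $(\omega\Phi+A-z)^{-1}$ with $|\omega|\le C$ and $\im\omega\le-c$, and of their adjoints and transposes. Its normalized trace equals the integral of the product of the symbols, up to $\cO(N^{-1/3})$. Here $A$ is dropped, and a transpose replaces $\theta$ by $-\theta$.

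\subsection{Establishing the local law}

\begin{lm}[Local law]\label{lm:LL}
Fix $\delta>0$. For $z\in\cD$ with $\eta\ge N^{-1+\delta}$ and deterministic $B$ with $\|B\|\le1$,
\[
|\mu_i-\mu|+|\av{B(G-M)}|+|\av G-m|\prec\epsilon:=(N\eta)^{-1/3}.
\]
\end{lm}

\begin{proof}
Let $q=\av{\Phi G}$. For a small constant $c_0>0$, let $\Xi(z)$ be the event that $\im q\ge c_0$ and $|q|\le1/c_0$. In Steps 1 and 2 we work on $\Xi(z)$.

\textit{Step 1.} The approximate equation. Since $\im\av G\le C\im q$, the Ward identity and \eqref{eq:rank} give $\|G_i\|_\HS^2=\eta^{-1}\im\Tr G_i\le CN/\eta$. By Lemma \ref{lm:conc} and \eqref{eq:rank},
\[
y_i^*G_iBy_i=\av{GB\Phi}+\cO_\prec(\epsilon).
\]
For $B=1$ this shows that each $\mu_i$, and hence $\hat\mu=N^{-1}\sum_i\mu_i$, equals $(1+q)^{-1}+\cO_\prec(\epsilon)$. By \eqref{eq:SM},
\[
\av B=\av{(W_s+A-z)GB}=\frac1N\sum_i\mu_iy_i^*G_iBy_i+\av{GB(A-z)}=\av{GB(\hat\mu\Phi+A-z)}+\cO_\prec(\epsilon).
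\]
Apply this to $B(\omega\Phi+A-z)^{-1}$ in place of $B$, for all $\omega$ in an $N^{-10}$-net of $\{|\omega|\le C,\ \im\omega\le-c\}$. Choosing the point of the net closest to $\hat\mu$, we obtain
\begin{equation}\label{eq:hat}
\av{BG}=\av{B(\hat\mu\Phi+A-z)^{-1}}+\cO_\prec(\epsilon).
\end{equation}
For $B=\Phi$, the symbol rule gives $q=\cT(q)+e$ with $e\prec\epsilon$.

\textit{Step 2.} Stability. By \eqref{eq:T}, we have $(q-q_0)(1-\int\gamma_q\gamma)=e$ and $\int|\gamma_q|^2\le1+C|e|$. Hence
\[
2\re\Big(1-\int\gamma_q\gamma\Big)=\int|\gamma_q-\bar\gamma|^2+\Big(1-\int|\gamma_q|^2\Big)+\Big(1-\int|\gamma|^2\Big)\ge\int|\gamma_q-\bar\gamma|^2-C|e|.
\]
Since $H\ge-N^{-1/3}$, we have $\im(zq)\ge-N^{-1/3}\im q$, and so $\im\gamma_q\ge-CN^{-1/3}$. Thus $|\gamma_q-\bar\gamma|\ge c$ by \eqref{eq:gamma}, and $q-q_0\prec\epsilon$. Together with Step 1 and $\av M=m+\cO(N^{-1/3})$, this proves the lemma on $\Xi(z)$.

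\textit{Step 3.} The event $\Xi(z)$. Since $W_s\ge0$ and $\av{W_s}\le C$, half of the eigenvalues of $H$ lie in a bounded interval. So $\Xi(z)$ always holds for $5\le\eta\le10$, if $c_0$ is small. For $\eta<5$, the spectral theorem gives
\[
\im q(z)\ge\tfrac12\im q(z+\ti\eta),\qquad |q(z)|\le2|q(z+\ti\eta)|.
\]
Hence, if $c_0$ is small, the bound $|q-q_0|\le N^{-\delta/4}$ at $z+\ti\eta$ implies $\Xi(z)$. By Step 2 and induction over $\cO(\log N)$ halvings of $\eta$, the event $\Xi(z)$ has overwhelming probability.
\end{proof}

By \eqref{eq:rank}, the lemma also holds for $G_i$. Taking adjoints extends it to the lower half-plane, where we define $m$, $\mu$, $\gamma$ and $M$ by reflection.

\subsection{Bounds on the microscopic scale}
From now on we single out the first row. Write
\[
y=y_1,\qquad R=G_1,\qquad S_\eta=|R(\lam+\ti\eta)|,\qquad S=S_{1/N}.
\]
The spectral theorem gives two ways to change scale:
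\begin{equation}\label{eq:scale}
S_\eta\le\frac{\eta'}{\eta}S_{\eta'}\quad(\eta\le\eta'),\qquad\qquad
S_\eta\le C+C\sum_{j\ge0:\,2^j\eta\le1}\im R(\lam+\ti2^j\eta).
\end{equation}
They also hold for $G$. Using them with $\eta'=N^{-1+\delta}$ for arbitrary $\delta>0$, we get from Lemma \ref{lm:LL}
\begin{equation}\label{eq:density}
\av S\prec1,\qquad \av{|G(\lam+\ti/N)|}\prec1.
\end{equation}
For $s=0$ and $A=0$, this proves the first assertion of Theorem \ref{thm:aux}.

\begin{lm}[Weak delocalization]\label{lm:deloc}
For every deterministic unit vector $u$, we have $u^*Su\prec N^{3/4}$.
\end{lm}

\begin{proof}
By \eqref{eq:scale} it suffices to show $u^*R(z)u\prec1$ for $z=\lam+\ti\eta$ with $N^{-1/4}\le\eta\le1$. Let $v$ be another deterministic unit vector. Lemma \ref{lm:conc} gives $v^*y_i\prec N^{-1/2}$ and $y_i^*G_iu\prec N^{-1/2}\eta^{-1}$, and so, by \eqref{eq:SM},
\[
v^*(G-G_i)u\prec N^{-1}\eta^{-2}\le N^{-1/2}.
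\]
Applying \eqref{eq:burk} to the $N$ rows, we find $u^*(G-\E G)u\prec1$. For the expectation, \eqref{eq:SM} gives
\[
v^*u=N\E\big[\mu_1(v^*y)(y^*Ru)\big]+v^*(A-z)\E[G]u=v^*M^{-1}\E[G]u+\cO_\prec(1),
\]
because replacing $\mu_1$ by $\mu$ costs $(N\eta)^{-1/3}\eta^{-1}\le1$. Hence $\|\E G\|\prec1$, and the claim follows.
\end{proof}

\subsection{Overlaps with the complex conjugate}
This subsection is needed only for $\beta=2$. Let
\[
\Lambda_\eta=1+\sup_{\|B\|\le1}\E\av{S_\eta BS_\eta^\top B^*},
\]
where $B$ is deterministic. Suppose that $P,P'$ are functions of the matrix $H-yy^*$ with $|P|,|P'|\le S_\eta$, and that $B,D$ are deterministic with bounded norms. Put $Z=PBP'^\top$. The Cauchy--Schwarz inequality and $S_\eta\le1/\eta$ give
\begin{equation}\label{eq:Z1}
\E|\av{ZD}|\le C\Lambda_\eta,\qquad \E\|Z\|_\HS^2\le CN\eta^{-2}\Lambda_\eta.
\end{equation}
By Lemma \ref{lm:conc}, it follows that
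\begin{equation}\label{eq:Z2}
\E|y^*Z\bar y|+\E|y^*ZDy|\prec\Lambda_\eta+\sqrt{\Lambda_\eta/(N\eta^2)}.
\end{equation}

\begin{lm}[Overlap bound]\label{lm:overlap}
If $\beta=2$, then $\Lambda_{1/N}\prec N^{3/4}$.
\end{lm}

\begin{proof}
Put $\eta=N^{-5/8}$, $\epsilon=N^{-1/8}$ and $\Lambda=\Lambda_\eta$. By \eqref{eq:scale}, it suffices to prove $\Lambda\prec1$. Let $z,z'$ have real part $\lam$ and imaginary parts of modulus in $[\eta,1]$. A prime denotes evaluation at $z'$, followed by transposition in the case of a matrix. Let $Z=RBR'$ and $\Theta=\epsilon\Lambda+\sqrt\Lambda$. We will show that
\begin{equation}\label{eq:claim}
\E\av{ZD}\prec\Theta.
\end{equation}
The second inequality in \eqref{eq:scale} then gives $\Lambda\prec\epsilon\Lambda+\sqrt\Lambda$, and so $\Lambda\prec1$. Note that the right side of \eqref{eq:Z2} equals $\Theta/\epsilon$.

\textit{Step 1.} Removing a row. By \eqref{eq:SM},
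\[
N\av{GBG'D-ZD}=-\mu_1\,y^*ZDRy-\mu_1'\,y^\top R'DZ\bar y+\mu_1\mu_1'\,(y^*Z\bar y)(y^\top R'DRy).
\]
Lemmas \ref{lm:conc} and \ref{lm:LL} give $|Ry|+|R'^\top y|\prec\eta^{-1/2}$ and $|Z^*y|+|Z\bar y|\prec N^{-1/2}\|Z\|_\HS$. By \eqref{eq:Z1} and \eqref{eq:Z2},
\begin{equation}\label{eq:remove}
\E|\av{GBG'D-ZD}|\prec\frac{\sqrt\Lambda}{N\eta^{3/2}}+\frac{\Theta}{N\eta\epsilon}\le2\Theta.
\end{equation}

\textit{Step 2.} A linear equation. We have $G=M+M(\mu\Phi-W_s)G$. Since the rows are exchangeable,
\[
\E\av{GBG'D}=\E\av{MBG'D}+\mu\,\E\av{GBG'DM\Phi}-\E\big[y^*GBG'DMy\big].
\]
The first term on the right is $\cO_\prec(1)$ by Lemma \ref{lm:LL}. For the last, \eqref{eq:SM} gives
\[
y^*GBG'DMy=\mu_1\,y^*ZDMy-\mu_1\mu_1'\,(y^*Z\bar y)(y^\top R'DMy).
\]
By Lemmas \ref{lm:conc} and \ref{lm:LL}, the factors $\mu_1$, $\mu_1'$ and $y^\top R'DMy$ equal $\mu$, $\mu'$ and $\av{M'DM\Psi}$ up to $\cO_\prec(\epsilon)$. By \eqref{eq:Z2}, replacing them costs $\cO_\prec(\Theta)$ in expectation. The remaining forms have means $\av{ZDM\Phi}$ and $\av{Z\overline\Psi}$ with respect to $y$. By \eqref{eq:remove} the two terms containing $\Phi$ cancel, and
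\begin{equation}\label{eq:linear}
\E\av{ZD}=\mu\mu'\av{M'DM\Psi}\,\E\av{Z\overline\Psi}+\cO_\prec(\Theta).
\end{equation}

\textit{Step 3.} Solving it. For $D=\overline\Psi$, the symbol rule shows that the coefficient in \eqref{eq:linear} is $I+o(1)$, where
\[
I=\int\frac{|h(\theta)|^2}{g(\theta)g(-\theta)}\,\gamma(z,\theta)\,\gamma(z',-\theta)\,\dd\theta.
\]
Suppose that $I=1$ for some $z,z'$, the boundary values $\lam\pm\ti0$ being allowed. By \eqref{eq:CS}, \eqref{eq:gamma} and the case of equality in the Cauchy--Schwarz inequality, we then have for all $\theta$
\[
|h(\theta)|^2=g(\theta)g(-\theta),\qquad m(z)g(\theta)=\overline{m(z')}\,g(-\theta).
\]
Comparing the second identity with its value at $\theta=0$ shows that $g$ is even. So $|h|\equiv g$, which is excluded because $f$ is of complex type. By compactness, $|1-I|\ge c$. Now \eqref{eq:linear} gives \eqref{eq:claim}, first for $D=\overline\Psi$ and then for every $D$.
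\end{proof}

\section{Step III: The comparison to the Gaussian}\label{sec:compare}

\subsection{Integration by parts}

\begin{lm}[Stein's lemma for local rows]\label{lm:stein}
Let $\xi$ be a local row and let $V$ be a smooth function on $\C^N$. Then
\[
\E[\xi_aV(\xi)]=\sum_b\E\Big[(\Phi_0)_{ab}\frac{\partial V}{\partial\bar\xi_b}+(\Psi_0)_{ab}\frac{\partial V}{\partial\xi_b}\Big]+\cO\big(\ell^2\,\E\sup|\partial^2V|\big).
\]
The supremum is over the second derivatives in the coordinates $b$ with $|b-a|\le4\ell$, and over the points obtained from $\xi$ by multiplying these coordinates by numbers in $[0,1]$.
\end{lm}

\begin{proof}
Let $\xi'$ and $\xi''$ be $\xi$ with the coordinates within distance $2\ell$ and $4\ell$ of $a$, respectively, set to zero. Then $\E[\xi_aV(\xi')]=0$. Expand $V(\xi)-V(\xi')$ to first order, evaluating the derivatives at $\xi''$. They are then independent of the factors $\xi_a\xi_b$ and $\xi_a\bar\xi_b$ with $|b-a|\le2\ell$. Take expectations, and replace $\xi''$ by $\xi$ in the derivatives. Both approximations are within the stated error, and the covariances vanish for $|b-a|>2\ell$.
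\end{proof}

\subsection{Stationarity under the interpolation}
Fix $k$, and let $K=N^\sigma$ for a small $\sigma>0$. Below, the exponent in $K^C$ depends only on $k$. The next proposition is our main observation.

\begin{prop}[Approximate stationarity]\label{prop:stat}
Let $z_1,\ldots,z_k$ satisfy $|z_j-\lam|\le C/N$ and $|\im z_j|\ge c/(KN)$, and let $F(H)=\prod_j\av{(H-z_j)^{-1}}$. If $\sigma$ is small enough in terms of $k$, then
\[
\Big|\frac{\dd}{\dd s}\E F(H_s)\Big|\le K^CN^{7/8},\qquad 0\le s\le t.
\]
\end{prop}

\begin{proof}
Bounds on random quantities hold with overwhelming probability. The exceptional event is negligible, because $\|R\|\le1/|\im z|$ and $|\mu_1|\le1+|y|^2/|\im z|$ always hold.

\textit{Step 1.} Dependence on one row. By \eqref{eq:SM},
\[
\av{G(z_j)}=\av{R(z_j)}-\frac{N^{-1}y^*R(z_j)^2y}{1+y^*R(z_j)y}.
\]
So $F(H_s)=U(Q_1,\ldots,Q_{2k})$ with $Q_p=y^*B_py$. Here $B_p$ runs through the matrices $R(z_j)$ and $N^{-1}R(z_j)^2$, and the rational function $U$ does not depend on $y$. Since $\|S\|\le N$, we have $|B_p|\le CK^2S$. Hence $Q_p$ and $\av{R(z_j)}$ are $\cO(K^C)$, by \eqref{eq:density} and Lemma \ref{lm:conc}. With $z_*=\lam+\ti K/N$, the denominators satisfy
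\[
|1+y^*R(z_j)y|\ge cK^{-2}\im y^*R(z_*)y=cK^{-2}\im\mu_1(z_*)^{-1}\ge cK^{-2},
\]
by Lemma \ref{lm:LL}. So the derivatives of $U$ up to order three are $\cO(K^C)$ within distance $K^{-3}$ of $(Q_p)_p$.

\textit{Step 2.} Integration by parts. Write $\partial_a=\partial/\partial y_a$ and $\bar\partial_a=\partial/\partial\bar y_a$. With $u_a=Le_a$ and $v_a=\Phi^{-1}Le_a$,
\[
(\Phi^{-1}y)\cdot\partial F=\sum_a\xi_aV_a,\qquad V_a=N^{-1/2}\,v_a\cdot\partial F,\qquad \frac{\partial}{\partial\xi_b}=N^{-1/2}\,u_b\cdot\partial,
\]
where $\xi=\xi^{(1)}$. We apply Lemma \ref{lm:stein} to each $V_a$. To bound the error, let $w_a^2$ be the maximum of $N^{-1}u^*Su$ over the vectors $u\in\{u_b,v_b:|b-a|\le4\ell\}$. By Lemma \ref{lm:deloc} and \eqref{eq:density},
\[
\max_aw_a\prec N^{-1/8},\qquad \sum_aw_a^2\le C\ell\av S\prec1.
\]
For two such vectors $u,u'$, Lemma \ref{lm:conc} and $S^2\le NS$ give
\[
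N^{-1/2}\big(|y^*B_pu|+|u^*B_py|\big)\le K^Cw_a,\qquad N^{-1}|u^*B_pu'|\le K^Cw_a^2.
\]
Consider the points in the supremum of Lemma \ref{lm:stein}. There each $Q_p$ has moved by at most $K^Cw_a$, which is less than $K^{-3}$ if $\sigma$ is small. Its first and second derivatives in the directions $N^{-1/2}u$ are $\cO(K^Cw_a)$ and $\cO(K^Cw_a^2)$. The chain rule gives $\sup|\partial^2V_a|\le K^Cw_a^3$, and the sum of these errors is $\cO(K^CN^{-1/8})$. Since $\Phi^{-1}L\Phi_0L^*=1$, we obtain, with $\Pi=\Phi^{-1}\Psi$,
\[
\E\big[(\Phi^{-1}y)\cdot\partial F\big]=\frac1N\E\Big[\sum_a\partial_a\bar\partial_aF+\sum_{a,b}\Pi_{ab}\partial_a\partial_bF\Big]+\cO(K^CN^{-1/8}).
\]
The same holds for $\overline F$, which has the same form as $F$.

Now recall that $\dd y/\dd s=-\frac12\Phi^{-1}y$, and that all $N$ rows contribute equally. Let $\DD$ denote the derivative of $F$ in its matrix argument, and let $\Gamma'$ be an independent copy of $\Gamma$. The heat equation for the Gaussian part gives
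\begin{equation}\label{eq:ds}
\frac{\dd}{\dd s}\E F(H_s)=-\E\sum_a\partial_a\bar\partial_aF-\E\cP+\lam\,\E\,\DD^2F[\Gamma',\Gamma']+\cO(K^CN^{7/8}),
\end{equation}
where $\cP=\frac12\sum_{a,b}(\Pi_{ab}\partial_a\partial_bF+\overline{\Pi_{ab}}\,\bar\partial_a\bar\partial_bF)$.

\textit{Step 3.} The cancellation. In the rest of the proof $G_j$ means $G(z_j)$. Let $F_j$ and $F_{jl}$ be the product $F$ with the indicated factors omitted. Then $\DD F[B]=-\sum_jF_j\av{G_j^2B}$ and
\[
\DD^2F[B,B']=\sum_{j\ne l}F_{jl}\av{G_j^2B}\av{G_l^2B'}+\sum_jF_j\av{G_j^2(BG_jB'+B'G_jB)}.
\]
For every vector $v$ this gives $\sum_a\DD^2F[e_av^*,ve_a^*]=N\Delta(vv^*)$, where
\[
\Delta(P)=\frac1{N^2}\sum_{j\ne l}F_{jl}\av{G_j^2G_l^2P}+\sum_jF_j\Big(\av{G_jP}\av{G_j^2}+\av{G_j}\av{G_j^2P}\Big).
\]
Taking $v=y$ and using exchangeability, we get $\E\sum_a\partial_a\bar\partial_aF=\E[\DD F[1]+\Delta(W_s)]$. Taking $v=e_b$ and averaging over $b$, we get $\E\,\DD^2F[\Gamma',\Gamma']=\E\Delta(1)$ for $\beta=2$. So in \eqref{eq:ds} these terms combine to
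\[
-\E\big[\DD F[1]+\Delta(W_s-\lam)\big].
\]
For $P=W_s-\lam$ and $A=\sqrt{2\lam s}\,\Gamma$, we have
\begin{equation}\label{eq:GP}
G_jP=1+G_j(z_j-\lam-A),\qquad \|z_j-\lam-A\|\le CN^{-1/3}.
\end{equation}
Insert this into $\Delta(P)$, and use $\av{|G_j|}\le K^C$ and $\|G_j\|\le CKN$. All terms are $\cO(K^CN^{2/3})$, except for the one coming from the identity in $\av{G_jP}$. That term is $\sum_jF_j\av{G_j^2}=-\DD F[1]$. Hence
\[
\DD F[1]+\Delta(W_s-\lam)=\cO(K^CN^{2/3}).
\]

\textit{Step 4.} The term $\cP$. Let $\beta=2$. By the chain rule,
\[
\sum_{a,b}\Pi_{ab}\partial_a\partial_bF=\sum_{p,p'}\frac{\partial^2U}{\partial Q_p\partial Q_{p'}}\;y^*B_p\Pi B_{p'}^\top\bar y.
\]
The other half of $\cP$ is the complex conjugate of the same expression for $\overline F$. By \eqref{eq:Z2} with $\eta=1/N$ and Lemma \ref{lm:overlap}, we get $\E|\cP|\le K^CN^{7/8}$. This proves the proposition for $\beta=2$.

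Let $\beta=1$. Then $\Pi=1$ and $G_j$ is symmetric. For real $v$ we have $\sum_a\DD^2F[e_av^\top,e_av^\top]=N\Delta'(vv^\top)$, where
\[
\Delta'(P)=\frac1{N^2}\sum_{j\ne l}F_{jl}\av{G_j^2G_l^2P}+\frac2N\sum_jF_j\av{G_j^3P}.
\]
As in Step 3, $\E\cP=\E\Delta'(W_s)$ and $\E\,\DD^2F[\Gamma',\Gamma']=\E[\Delta(1)+\Delta'(1)]$. The additional contribution to \eqref{eq:ds} is thus $-\E\Delta'(W_s-\lam)$. It is $\cO(K^CN^{2/3})$ by \eqref{eq:GP}.
\end{proof}

\begin{rmk}
If $h=0$, as for $f(x)=e^{2\pi\ti x}$, then $\|\Pi\|\le C/N$ and $\cP=\cO(K^C)$ directly. Lemma \ref{lm:overlap} can then be skipped.
\end{rmk}

\subsection{Conclusion}
We use the following result. It is proved in \cite{LSY} for $\beta=1$, and the remark following it there states it for $\beta=2$, the form used in \cite{AL}.

\begin{thm}[{\cite[Theorem 2.2]{LSY}}]\label{thm:LSY}
Let $\delta>0$, $N^{-1+\delta}\le\eta_*\le N^{-\delta}$, $r_*\le N^{-\delta}$ and $N^\delta\eta_*\le\tau\le N^{-\delta}r_*^2$. Let $V$ be a deterministic real diagonal matrix with $\|V\|\le N^C$ and
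\[
c\le\im\av{(V-z)^{-1}}\le C\qquad\text{for }|\re z|\le r_*,\quad \eta_*\le\im z\le10.
\]
Let $m_\tau(z)$ be the unique solution of $m_\tau=\av{(V-z-\tau m_\tau)^{-1}}$ in the upper half-plane, and let $\rho_\tau=\pi^{-1}\lim_{\eta\downarrow0}\im m_\tau(\ti\eta)$. Then there is $\kappa>0$ such that, for every $O\in C_c^\infty(\R^k)$ and uniformly in such $V$,
\[
\E\cN_O(V+\sqrt\tau\,\Gamma;0,\rho_\tau)=\E\cN_O(\Gamma;0,\tfrac1\pi)+\cO(N^{-\kappa}).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
\textit{Step 1.} Comparing $W$ to $H_t$. By inclusion--exclusion, it suffices to compare sums over all $k$-tuples of indices, distinct or not. Let $\tilde O$ be the convolution of $O$ with the Poisson kernel of width $1/K$ in each variable. Then $|O-\tilde O|\le CK^{-1}\prod_j(1+\alpha_j^2)^{-1}$. By \eqref{eq:density}, replacing $O$ by $\tilde O$ changes the sum for $H_s$ by $\cO_\prec(K^{-1})$. The sum for $\tilde O$ equals
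\[
(\pi\varrho)^{-k}\int_{\R^k}O(\bm\alpha)\prod_{j=1}^k\im\av{G(z_j)}\,\dd^k\bm\alpha,\qquad z_j=\lam+\frac{\alpha_j+\ti/K}{N\varrho}.
\]
Since $2\ti\im\av{G(z)}=\av{G(z)}-\av{G(\bar z)}$, Proposition \ref{prop:stat} applies. Integrating it over $[0,t]$ gives
\[
\E\cN_O(W;\lam,\varrho)-\E\cN_O(H_t;\lam,\varrho)\prec K^{-1}+K^CN^{-1/16}.
\]
For small $\sigma$, this is a negative power of $N$.

\textit{Step 2.} Comparing $H_t$ to $\Gamma$. Condition on the rows. By the invariance of $\Gamma$, we may replace $W_t-\lam$ by the diagonal matrix $V$ of its eigenvalues. Take $\tau=2\lam t$, $\eta_*=N^{-31/32}$ and $r_*=N^{-1/4}$. We use Lemma \ref{lm:LL} with $A=0$ on a fine net of values of $z$. With overwhelming probability it then holds for all $z\in\cD$ with $\eta\ge\eta_*$ at once, and $V$ satisfies the hypotheses of Theorem \ref{thm:LSY}.

It remains to identify $\rho_\tau$. Let $0<\eta\le t$. By Lemma \ref{lm:LL}, the map $\omega\mapsto\av{(V-\ti\eta-\tau\omega)^{-1}}$ sends the disc $|\omega-m(\lam)|\le N^{-1/50}$ into itself, since $(Nt)^{-1/3}=N^{-1/48}$ and $m$ is analytic near $\lam$. By Brouwer's theorem it has a fixed point there, which must be $m_\tau(\ti\eta)$. So $|\rho_\tau-\varrho|\le N^{-1/50}$. By \eqref{eq:density}, replacing $\rho_\tau$ by $\varrho$ changes $\cN_O$ by $\cO_\prec(N^{-1/50})$. Averaging over the rows completes the proof.
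\end{proof}

\appendix
\section{On the excluded cases}\label{app:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Let $\chi\ge0$ be a nonzero smooth function supported in $(1,2)$, and let $\varphi\ge0$ be a bump function with $\varphi(0)=1$. Put $O_\delta(\alpha_1,\alpha_2)=\chi(\alpha_1)\varphi((\alpha_1+\alpha_2)/\delta)$. The spectrum of $H_X$ is symmetric, so $\cN_{O_\delta}\ge\cN_\chi$ at $E=0$. For the GUE, the expectations of the two sides tend to $\cO(\delta)$ and $\int_\R\chi$. For small $\delta$, they cannot both be the limits for $H_X$.

(ii) We show that $XX^*$ is close to a real matrix, whose number variance is twice as large as that of the GUE.

\textit{Step 1.} A real model. As $|h|\equiv g$ and $h$ is even, both $g$ and $h/g$ are even. So $h=ge^{2\ti\vartheta}$ with $\vartheta:\T\to\R$ even and real analytic. Let $U$ be the convolution operator on $\ell^2(\Z)$ with symbol $e^{-\ti\vartheta}$. It is unitary and symmetric, and its entries decay exponentially away from the diagonal.

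Using two-sided sequences of digits, extend $(N^{-1/2}f(T^ax))_a$ to a stationary sequence indexed by $\Z$. Let $\mathbf X$ be an array whose $N$ rows are independent copies of it, and let $\mathbf Z=\mathbf XU$. For a row $\zeta$ of $\sqrt N\,\mathbf Z$, both $\E\zeta_a\bar\zeta_b$ and $\E\zeta_a\zeta_b$ have the symbol $g$. Thus $\E\zeta_a^2=\E|\zeta_a|^2$, and $\mathbf Z$ is real.

Let $P$ be the projection onto the coordinates $1,\ldots,N$, and put $W_X=\mathbf XP\mathbf X^*$ and $W_Z=\mathbf ZP\mathbf Z^*$. As in Section \ref{sec:rows}, the statistics of $W_X$ at $\lam=E^2$ agree with those of $H_X$ at $E$ up to $o(1)$. Conditioning each $\zeta_a$ on the digits within distance $\ell$ changes it by $\cO(e^{-c\ell})$ and gives a real local row. So $W_Z$ has GOE statistics by Theorem \ref{thm:aux}.

\textit{Step 2.} The counting functions. We have $W_X-W_Z=\mathbf X[P,U]U^*\mathbf X^*$. The entries of $[P,U]U^*$ decay exponentially in the distance of each index to $\{0,N\}$, and the columns of $\mathbf X$ have bounded norm. So $W_X-W_Z$ is a sum of Hermitian matrices of rank at most two, whose norms $\varsigma_j$ satisfy $\sum_j\sqrt{\varsigma_j}\le C$. Adding the $j$th one changes the eigenvalue counting function by at most $2$ in $L^\infty$ and $2\varsigma_j$ in $L^1$, hence by at most $2\sqrt{\varsigma_j}$ in $L^2$. The counting functions $n_X,n_Z$ of $W_X,W_Z$ therefore satisfy $\|n_X-n_Z\|_{L^2(\R)}\le C$. (This is a simple case of the spectral shift bound in \cite{HS}.)

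\textit{Step 3.} The number variance. Let $\chi_l$ be the indicator function of $[0,l]$, mollified on the unit scale, so that $\|\chi_l'\|_{L^1}\le2$. Let $J\subset(0,\infty)$ be a compact interval on which $\varrho(\lam)=\pi^{-1}\im m(\lam)$ is positive. For $\lam\in J$ put
\[
D_N(\lam)=\cN_{\chi_l}(W_X;\lam,\varrho(\lam))-\cN_{\chi_l}(W_Z;\lam,\varrho(\lam))=\int_\R\chi_l'(\alpha)\,(n_Z-n_X)\Big(\lam+\frac{\alpha}{N\varrho(\lam)}\Big)\dd\alpha.
\]
By Step 2 and Minkowski's inequality, $\limsup_N\int_J\E D_N^2\,\dd\lam\le C$, with $C$ independent of $l$.

In the bulk limit of the Gaussian ensembles, the number of points in $[0,l]$ has variance $\frac2{\beta\pi^2}\log l+\cO(1)$ \cite{Mehta}. Mollification changes the standard deviation by $\cO(1)$. Suppose that the one- and two-point statistics of $W_X$ at $\lam$ have the GUE limits. Comparing standard deviations gives $\liminf_N\E D_N(\lam)^2\ge c\log l$ for large $l$. By Fatou's lemma, the set of such $\lam\in J$ has measure at most $C/\log l$. Letting $l\to\infty$ shows that it is a null set.
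\end{proof}

\end{document}
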